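\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\newcommand{\ad}{\operatorname{ad}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Lie combinations of LNDs on Danielewski surfaces]{Lie combinations of locally nilpotent derivations on Danielewski surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14R20, (32M17, 13N15, 17B63)}

\begin{document}

\begin{abstract}
Kutzschebauch and Leuenberger determined the Lie algebra generated by the locally nilpotent derivations (LNDs) of a smooth Danielewski surface $xy=p(z)$. We give a short self-contained proof of their theorem. One inclusion comes from three Poisson bracket identities. The other comes from a degree estimate, which also reproves the classification of the LNDs without using the structure of the automorphism group.
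\end{abstract}

\maketitle

\section{Introduction}

This paper is about algebraic vector fields on the \textit{Danielewski surfaces} $D_p=\{xy=p(z)\}\subset\C^3$, where $p$ is a nonconstant polynomial with simple zeros. Such a surface carries an algebraic volume form $\omega$, and a volume preserving field $\Theta$ is encoded by a function $f$ with $i_\Theta\omega=df$.

\textsc{Kaliman} and \textsc{Kutzschebauch} \cite{KKvol} showed that the completely integrable volume preserving algebraic fields on $D_p$ generate the Lie algebra of all volume preserving algebraic fields. Motivated by a question of \textsc{Kutzschebauch} and \textsc{Lind} \cite{KLind}, \textsc{Kutzschebauch} and \textsc{Leuenberger} \cite{KL} found which part of this Lie algebra is generated by locally nilpotent derivations (LNDs). Our aim is a simpler proof of their result:

\begin{theorem*}[see Theorem \ref{final}]
Let $\Theta$ be a volume preserving algebraic vector field on $D_p$ and let $i_\Theta\omega=df$. Then $\Theta$ lies in the Lie algebra generated by the LNDs if and only if, up to an additive constant,
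\[
f=\sum_{i\geq1,\,j\geq0}a_{ij}x^iz^j+\sum_{i\geq1,\,j\geq0}b_{ij}y^iz^j+(pq)'(z),
\]
where the sums are finite and $q\in\C[z]$.
\end{theorem*}

This Lie algebra was studied further in \cite{LR} and \cite{DKR}. \textsc{Andrist} \cite{And} gave finitely many generators for the Lie algebra of all volume preserving fields, some of which are not locally nilpotent. The only earlier proof of the theorem known to us is that of \cite{KL}. Each of its two directions has a long step, and we replace both.

Necessity rests on the classification of the LNDs of $D_p$, which is due to \textsc{Makar-Limanov} \cite{ML2} and \textsc{Daigle} \cite{Dai}. In \cite{KL} it is deduced from the generators of the automorphism group found in \cite{ML1}, a free product decomposition, and a theorem of \textsc{Serre} on bounded subgroups. We prove it directly, in about a page. The point is that a weighted leading form of $f$ has a root whose multiplicity exceeds half the degree. Such a root is unique, and its uniqueness produces a shear which simplifies $f$. The estimate behind this is an adaptation of the \textsc{Shestakov--Umirbaev} inequality \cite{SU}, in the form given by \textsc{V\'en\'ereau} \cite{Ven} and \textsc{Kuroda} \cite{Kur}. The closest model is the second proof of the Jung--van der Kulk theorem by \textsc{Bonnet} and \textsc{V\'en\'ereau} \cite{BV}. Here the ordinary degree is replaced by the degree function of the LND itself.

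For sufficiency, \cite{KL} first constructs the terms $(pq)'$, by showing that an auxiliary algebra of polynomials separates points and tangent vectors of $\C$, and then uses them to get the remaining terms. We go in the opposite order, so that each $(pq)'$ is a single bracket and the auxiliary algebra is not needed. From \cite{KL} we keep the passage from fields to functions, the degree count in Lemma \ref{large}, and the idea of lowering the power of $x$ by brackets with $y$. The additional step, Lemma \ref{pn}, is a Poisson version of the difference of two brackets used for compatible pairs by \textsc{Kaliman} and \textsc{Kutzschebauch} \cite{KKcrit}, \cite{KKavdp}. None of the results cited above is used in our proofs.

Section 2 introduces the Poisson bracket and classifies the LNDs. Section 3 computes the Lie algebra generated by the shear fields and ends with the proof of the theorem.

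\section{Danielewski Surfaces}

Let $n=\deg p\geq1$ and $A=\C[D_p]$. The substitution $y=p(z)/x$ makes $A$ a subring of $\C[x,x^{-1},z]$, namely
\[
A=\bigoplus_{i\in\Z}A_i,\qquad A_i=x^i\C[z],\quad A_{-i}=y^i\C[z]=x^{-i}p^i\C[z]\quad(i\geq0).
\]
Partial derivatives always refer to the coordinates $(x,z)$. The volume form is
\[
\omega=\frac{dx\wedge dz}{x}=-\frac{dy\wedge dz}{y}=\frac{dx\wedge dy}{p'(z)}.
\]
The rule $df\wedge dg=\{f,g\}\,\omega$ defines a Poisson bracket on $A$. Explicitly, $\{f,g\}=x(f_xg_z-f_zg_x)$, so that
\begin{equation}\label{bracket}
\{x^ig,x^jh\}=x^{i+j}(igh'-jg'h)\qquad\text{for } g,h\in\C[z],\ i,j\in\Z.
\end{equation}
We write $\ad f=\{f,\cdot\,\}$, and $\{A,A\}$ for the linear span of all brackets. The involution $I$ exchanging $x$ and $y$ maps $A_i$ onto $A_{-i}$ and changes the sign of the bracket.

\subsection{Vector fields and functions}

Vector fields are algebraic and are identified with derivations of $A$. A derivation is an \textit{LND} if each element of $A$ is annihilated by some power of it. The next lemma is standard.

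\begin{lemma}\label{dict}
The map $f\mapsto\ad f$ is a Lie algebra homomorphism from $A$ onto the volume preserving fields, with kernel $\C$. The field $\Theta$ with $i_\Theta\omega=df$ is $-\ad f$. Every LND is volume preserving.
\end{lemma}

\begin{proof}
If $i_\Theta\omega=df$, then $\Theta(g)\,\omega=dg\wedge i_\Theta\omega=\{g,f\}\,\omega$, so $\Theta=-\ad f$. By the Jacobi identity $\ad$ is a homomorphism. A field $\Theta$ preserves $\omega$ if and only if $i_\Theta\omega$ is closed, so it remains to see that a closed algebraic $1$-form $\theta$ is exact. On the chart $\{x\neq0\}=\C^*\times\C$ we have $\theta=df+c\,dx/x$ with $f\in\C[x,x^{-1},z]$ and $c\in\C$. Near a point with $x=0$ the functions $x,y$ are local coordinates. Expanding $f$ in powers of $x$ there, the regularity of $\theta$ shows that $c=0$ and that $f$ has no pole. Hence $f\in A$.

The flow $\phi_t$ of an LND is polynomial in $t$. At each point, $\phi_t^*\omega/\omega$ is therefore a polynomial in $t$ without zeros, and so it equals its value $1$ at $t=0$.
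\end{proof}

\begin{definition}
For $k\geq1$ the LNDs $\ad(x^k)=kx^k\partial_z$ and $\ad(y^k)$ are the \textit{shear fields}. The exponentials of their scalar multiples are the \textit{shears}.
\end{definition}

Shears are automorphisms of $A$ which preserve the bracket, and conjugation by $I$ maps shears to shears. For $\lambda\in\C$ the shear $\exp\ad(\lambda x^k/k)$ fixes $x$ and sends $z$ to $z+\lambda x^k$.

\subsection{The locally nilpotent derivations}

Let $f\in A$ be nonconstant and suppose that $\partial=\ad f$ is an LND. Its flow is the injective algebra homomorphism
\[
E\colon A\to A[t],\qquad E(h)=\sum_{j\geq0}\frac{t^j}{j!}\,\partial^jh .
\]
Put $\delta(h)=\deg_tE(h)$, with $\delta(0)=-\infty$. Note that $\delta(f)=0$.

\begin{lemma}\label{drop}
For $g,h\in A$ we have $\delta(\{g,h\})\leq\delta(g)+\delta(h)-1$.
\end{lemma}

\begin{proof}
We may assume $g,h\neq0$. Let $r=\delta(g)$ and $s=\delta(h)$. Since $\partial$ is a derivation of the bracket,
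\[
\partial^{r+s}\{g,h\}=\binom{r+s}{r}\{\partial^rg,\partial^sh\}.
\]
The functions $\partial^rg$ and $\partial^sh$ lie in $\ker\partial$, so their differentials are proportional to $df$ wherever $df\neq0$. Their bracket therefore vanishes.
\end{proof}

\begin{lemma}\label{reduce}
Let $a=\delta(x)$, $b=\delta(y)$, $d=\delta(z)$, and assume $0<a\leq b$. Then $\delta(z-\lambda x^k)<d$ for some $\lambda\in\C$ and some integer $k\geq1$.
\end{lemma}

\begin{proof}
From $xy=p(z)$ we get $a+b=nd$, hence $d>0$ and $a/n\leq d/2$. Give the monomial $x^iz^j$ the weight $ia+jd$. Let $w$ be the largest weight occurring in the Laurent polynomial $f=\sum_i x^if_i(z)$, and let $F(x,z)$ be the sum of its terms of weight $w$. Let $K$ be the fraction field of $A$, and let $\xi,\zeta\in K^*$ be the leading coefficients of $E(x)$ and $E(z)$. We study the polynomial
\[
P(Z)=F(\xi,Z)\in K[Z].
\]
It is nonzero, because distinct monomials of $F$ contain distinct powers of $z$. Let $m\geq0$ be its order of vanishing at $\zeta$.

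\smallskip\noindent
\textit{Step 1: $w>0$ and $\deg P\leq 2w/d$.} If $f_i\neq0$ has degree $j$, then $j\geq-ni$, since $p^{-i}$ divides $f_i$ when $i<0$. Therefore
\[
w\geq ia+jd\geq j(d-a/n)\geq jd/2 .
\]
This gives $\deg P\leq\deg_zf\leq2w/d$. Moreover $a>0$ means that $\partial x=-xf_z\neq0$, so $\deg_zf>0$ and $w>0$.

\smallskip\noindent
\textit{Step 2: $w\leq m(d-1)$.} Consider $g=(\ad x)^mf=x^m\partial_z^mf\in A$. Applying Lemma \ref{drop} $m$ times gives $\delta(g)\leq m(a-1)$. On the other hand, all terms of $g$ have weight at most $w+m(a-d)$, and those of exactly this weight add up to $x^m\partial_z^mF$. Substituting $E(x)=\xi t^a+\cdots$ and $E(z)=\zeta t^d+\cdots$ and expanding at $t=\infty$, we find
\[
E(g)=\xi^mP^{(m)}(\zeta)\,t^{w+m(a-d)}+\text{lower powers of }t .
\]
As $P^{(m)}(\zeta)\neq0$, this shows $w+m(a-d)=\delta(g)\leq m(a-1)$.

\smallskip\noindent
\textit{Step 3.} By Steps 1 and 2 we have $m\geq1$ and $\deg P<2m$. So $\zeta$ is the only root of $P$ of multiplicity $m$. If $\epsilon$ is a primitive $a$-th root of unity, then
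\[
P(\epsilon^dZ)=F(\epsilon^a\xi,\epsilon^dZ)=\epsilon^wP(Z),
\]
so $\epsilon^d\zeta$ is a root of multiplicity $m$ as well. Hence $\epsilon^d=1$, that is, $d=ka$ for an integer $k\geq1$. Now $F(x,z)=x^{w/a}F(1,z/x^k)$. Thus $\lambda=\zeta/\xi^k$ is a root of the nonzero polynomial $F(1,Z)\in\C[Z]$, and so $\lambda\in\C$. The terms of degree $d$ in $E(z)-\lambda E(x)^k$ cancel, which proves the lemma.
\end{proof}

\begin{theorem}[\cite{ML2}, \cite{Dai}]\label{classification}
If $\ad f$ is an LND, then some composition of shears maps $f$ into $\C[x]$ or into $\C[y]$.
\end{theorem}

\begin{proof}
We may assume that $f$ is nonconstant, and we use induction on $d=\delta(z)\geq0$. Replacing $f$ by $I(f)$ exchanges $\delta(x)$ and $\delta(y)$ and does not change $d$, so we may assume $\delta(x)\leq\delta(y)$. If $\delta(x)=0$, then $f_z=0$ and $f\in A\cap\C[x,x^{-1}]=\C[x]$. Otherwise take $\lambda$ and $k$ from Lemma \ref{reduce}, and let $\sigma$ be the shear with $\sigma(x)=x$ and $\sigma(z)=z+\lambda x^k$. Then $\ad\sigma(f)=\sigma\partial\sigma^{-1}$ is an LND, and the degree of $z$ with respect to it is
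\[
\delta(\sigma^{-1}(z))=\delta(z-\lambda x^k)<d .
\]
The induction hypothesis applies to $\sigma(f)$.
\end{proof}

\section{Lie Combinations of LNDs}

The functions in the main theorem are the elements of $\C+V$, where
\[
V=\bigoplus_{i\neq0}A_i\ \oplus\ \{(pq)':q\in\C[z]\}.
\]

\subsection{The LNDs lie in the subalgebra $\ad(V)$}

\begin{proposition}\label{upper}
We have $\{A,A\}\subset V$, so $V$ is a Lie subalgebra of $A$. If $\ad f$ is an LND, then $f\in\C+V$.
\end{proposition}

\begin{proof}
By \eqref{bracket} we have $\{A_i,A_j\}\subset A_{i+j}$ and $\{A_0,A_0\}=0$, while for $i\geq1$ and $g,h\in\C[z]$
\[
\{x^ig,y^ih\}=i\,(p^igh)'\in V .
\]
This proves the first claim. A shear is the exponential of some $\ad u$, so it changes each function by an element of $\{A,A\}\subset V$. Since $\C[x]$ and $\C[y]$ are contained in $\C+V$, the second claim follows from Theorem \ref{classification}.
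\end{proof}

\subsection{The shear fields generate $\ad(V)$}

Let $L\subset A$ be the Lie algebra generated by the functions $x^k$ and $y^k$ with $k\geq1$. It is invariant under $I$, and $L\subset V$ by Proposition \ref{upper}.

\begin{lemma}\label{large}
If $|i|\geq n$, then $A_i\subset L$.
\end{lemma}

\begin{proof}
By symmetry let $i\geq n$. For $k\geq1$ and $1\leq j\leq n$ put $r=i+k-j+1>0$. Since $y^k=x^{-k}p^k$ and $\ad(x^r)=rx^r\partial_z$, the algebra $L$ contains
\[
\ad(x^r)\,(\ad x)^{j-1}\,y^k=r\,x^i\,(p^k)^{(j)} .
\]
The degrees $kn-j$ of the polynomials $(p^k)^{(j)}$ run through all nonnegative integers, so these polynomials span $\C[z]$.
\end{proof}

\begin{lemma}\label{pn}
If $i\geq1$, then $x^ip^n\C[z]\subset L$.
\end{lemma}

\begin{proof}
Let $h\in\C[z]$ and $u=x^{i+n}h$. By Lemma \ref{large} the functions $u$, $zu$, $y^n$ and $y^nz$ lie in $L$. The Leibniz rule and \eqref{bracket} give
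\[
\{y^nz,u\}-\{y^n,zu\}=\{z,y^nu\}=\{z,x^ip^nh\}=-i\,x^ip^nh . \qedhere
\]
\end{proof}

\begin{proposition}\label{lower}
We have $L=V$.
\end{proposition}

\begin{proof}
We claim that $x^ip^k\C[z]\subset L$ for all $i\geq1$ and $k\geq0$. By Lemmas \ref{large} and \ref{pn} this holds if $i\geq n$ or $k\geq n$, and in particular if $i+k\geq2n$. We proceed by descending induction on $i+k$. For $h\in\C[z]$, formula \eqref{bracket} yields
\begin{equation}\label{descent}
\{x^{i+1}p^kh,\,y\}=(i+k+1)\,x^ip^kp'h+x^ip^{k+1}h' .
\end{equation}
By induction, $L$ contains $x^{i+1}p^k\C[z]$ and $x^ip^{k+1}\C[z]$. So by \eqref{descent} it also contains $x^ip^kp'\C[z]$. Since $p$ has simple zeros, $p\,\C[z]+p'\C[z]=\C[z]$, and the claim follows.

Taking $k=0$ and using $I$, we obtain $A_i\subset L$ for all $i\neq0$. Finally, $(pq)'=\{xq,y\}\in L$ for every $q\in\C[z]$.
\end{proof}

The main result now follows.

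\begin{theorem}[\cite{KL}]\label{final}
Let $\Theta$ be a volume preserving algebraic vector field on $D_p$ and let $i_\Theta\omega=df$. Then $\Theta$ lies in the Lie algebra generated by the LNDs if and only if, up to an additive constant,
\[
f=\sum_{i\geq1,\,j\geq0}a_{ij}x^iz^j+\sum_{i\geq1,\,j\geq0}b_{ij}y^iz^j+(pq)'(z),
\]
where the sums are finite and $q\in\C[z]$. In this case $\Theta$ is already a Lie combination of shear fields.
\end{theorem}

\begin{proof}
By Lemma \ref{dict} and Proposition \ref{upper}, every LND belongs to the Lie algebra $\ad(V)$. By Proposition \ref{lower}, this Lie algebra is generated by the shear fields, which are LNDs. So the LNDs generate exactly $\ad(V)$. The field $\Theta=-\ad f$ lies in $\ad(V)$ if and only if $f\in\C+V$.
\end{proof}

\begin{corollary}
The LNDs generate the derived algebra of the Lie algebra of volume preserving algebraic vector fields on $D_p$. Its codimension is $\max(n-2,0)$.
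\end{corollary}

\begin{proof}
We have $\{A,A\}\subset V$, and $V\subset\{A,A\}$ because $\{x^ih,z\}=ix^ih$ and $\{xq,y\}=(pq)'$. The degrees of the nonzero polynomials $(pq)'$ are exactly the integers $\geq n-1$. Hence the monomials $z^j$ with $1\leq j\leq n-2$ form a basis of $A/(\C+V)$.
\end{proof}

\end{document}
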